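\documentclass[12pt,prd]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Super-Penrose process near a fixed regular wormhole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Known scenarios of the super-Penrose process near wormholes rely on a limit in
which the metric degenerates: the lapse at the throat tends to zero, or the
rotation rate to infinity. We show that no such limit is needed. Scenario 1
works for any smooth rotating wormhole whose lapse does not exceed its
asymptotic value, provided it has an ergoregion, however weak. One particle of
fixed energy, sent from one side, starts a finite chain of decays and
collisions that returns to the same side a photon of arbitrarily large energy.
The number of reactions is logarithmic in the gain, and this order is optimal.
Scenario 2 uses only elastic collisions of massless particles near a symmetric
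wormhole. Here an ergoregion is not sufficient, and we find the exact
threshold of unbounded efficiency for equatorial motion. Below it, we obtain
two-sided bounds on the best efficiency of chains of any length. For the Teo
wormhole the thresholds of the two scenarios are $a/b^{2}=1/2$ and
$a/b^{2}\approx 0.8036$.
\end{abstract}

\maketitle

\section{Introduction}

Particle collisions in strong gravity have been studied intensively since it
was found that the energy $E_{c.m.}$ in the center of mass frame can be
unbounded near an extremal black hole \cite{bsw} (for earlier work, see
\cite{psk}). A separate question concerns the Killing energy $E$ of the debris
at infinity. It can exceed the input owing to the Penrose process \cite{pen}.
If it can be made arbitrarily large at fixed input, one speaks of the
super-Penrose process (SPP).

For wormholes, large $E_{c.m.}$ and $E$ were first obtained by Tsukamoto and
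Bambi \cite{tb1,tb2} in the Teo metric \cite{teo}. There the effect comes from
the limit of very fast rotation \cite{rap}. Another mechanism is a head-on
collision at a throat where the lapse $N$ tends to zero. It gives unbounded
$E_{c.m.}$ for static wormholes \cite{kras} and the SPP for rotating ones
\cite{wh,centr}. Zaslavskii \cite{zas} showed that it can be arranged from one
side of the throat, with the help of a particle that oscillates between two
turning points. In all these scenarios the energy diverges along a family of
metrics and is bounded for each member of the family. As pointed out in
\cite{zas}, the price of a small lapse is a large curvature.

It is natural to try many reactions instead. Multiple scattering was
considered for Kerr black holes in \cite{gp,sch,bbc}. In particular, Schnittman
\cite{sch} obtained growing photon energies from repeated scattering in the
extremal case. It is essential to count the cost of preparing the colliding
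particles \cite{lp}. Recently, Chen, Wang and Shao \cite{cws} proved that
finite collision networks fed from infinity can give a net gain in the
subextremal Kerr metric if and only if the dimensionless spin exceeds
$1/\sqrt{2}$. Repeated decays inside a mirror were studied in
\cite{kok,conf,flz}. For horizonless objects, a chain of decays at one radius
was proposed in \cite{vcl} as an analogue of the ergoregion instability
\cite{fri,mos}. A single decay with a confined and an escaping product was
analyzed in \cite{hhcg}. None of these works gives a criterion for the SPP near
a given wormhole.

In this paper we obtain such criteria. The metric is fixed once and for all, so
the lapse stays away from zero and the curvature does not change as the gain
grows. We keep the one-sided setting and the oscillating particles of
\cite{zas}. The new element is a cycle of collisions at \emph{two} radii, which
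reproduces a bound particle with a rescaled momentum. It amplifies the momentum
when the smallest allowed angular velocity at one radius exceeds the largest
allowed one at the other. If particles of any mass can be created, this makes
an ergoregion necessary and sufficient for the SPP. If all particles are
massless, there is a higher threshold, set by the counter-rotating light ring.

Two reservations should be made. We work with test particles in the equatorial
plane. Also, as in the papers cited above, we ask what the conservation laws
allow, and do not estimate how probable a scenario is.

Sec.~\ref{basic} fixes the notation, and Sec.~\ref{cycle} describes the cycle.
Scenario 1 is constructed in Sec.~\ref{one}, and its optimality is shown in
Sec.~\ref{number}. Scenario 2 occupies Secs.~\ref{two} and \ref{upper}. The Teo
wormhole is treated in Sec.~\ref{teosec}, and Sec.~\ref{concl} contains a
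summary. Throughout, $G=c=1$.

\section{Rotating wormholes: basic formulas \label{basic}}

We take a stationary axially symmetric wormhole with an equatorial plane of
symmetry. In this plane,
\begin{equation}
ds^{2}=-N^{2}dt^{2}+R^{2}(d\phi -\omega dt)^{2}+d\rho ^{2},\qquad
-\infty <\rho <\infty .
\end{equation}
Here $N$, $R$, $\omega$ are smooth positive functions of $\rho$. At both ends
$N\to 1$, $R\to \infty$ and $\omega R\to 0$. The experimenter is at the right
end, $\rho \to +\infty$. Let
\begin{equation}
h=\frac{N}{R},\qquad \Omega _{\pm }=\omega \pm h .
\end{equation}
The Killing vector $\partial _{t}+\Omega \partial _{\phi }$ is timelike where
$\Omega _{-}<\Omega <\Omega _{+}$. The ergoregion is the set $\Omega _{-}>0$.
Both $\Omega _{\pm }$ vanish at infinity.

A particle of mass $m$ has conserved $E=-p_{t}$ and $L=p_{\phi }$. We write
$X=E-\omega L=N^{2}p^{t}$ and $P=Np^{\rho }$. The mass shell condition is
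\begin{equation}
P^{2}=X^{2}-h^{2}L^{2}-N^{2}m^{2}
=(E-\Omega _{+}L)(E-\Omega _{-}L)-N^{2}m^{2}.  \label{shell}
\end{equation}
Together with the forward-in-time condition $X>0$, it gives
\begin{equation}
X\geq h|L|,\qquad \text{that is,}\qquad E-\Omega _{\pm }L\geq 0 .
\label{fwd}
\end{equation}
In a reaction, the sums of $E$, $L$ and $P$ are conserved. In terms of these
sums,
\begin{equation}
N^{2}E_{c.m.}^{2}=X^{2}-h^{2}L^{2}-P^{2}.  \label{ecm}
\end{equation}

We denote the pair $(E,L)$ by $z$ and call $(z,m)$ the state of a particle. An
orbit is \emph{bound} if it oscillates between two simple zeros of $P^{2}$. Its
radial motion is then periodic, and it crosses every radius between the turning
points in both directions. A small change of the state leaves an orbit bound
and moves the turning points continuously.

Any massless particle will be called a photon. At a given radius, photons with
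$P=0$ have $z$ equal to a positive multiple of
\begin{equation}
k_{+}=(\Omega _{+},1)\qquad \text{or}\qquad k_{-}=(-\Omega _{-},-1).
\end{equation}

A \emph{cascade} is a finite collection of timelike or null geodesics joined by
reactions that conserve four-momentum. The scenario prescribes which reactions
occur; at any other crossing of world lines the particles do not interact. All
initial particles come from infinity. Their total energy, including rest
energy, is $E_{in}$. The total energy of the escaping products is $E_{out}$.
A cascade remains a cascade if it is shifted as a whole in $t$ and $\phi$, or
if all momenta and masses are multiplied by the same positive number.

\section{Cycle of collisions at two radii \label{cycle}}

\subsection{One collision}

Let two states $(z,m)$ and $(z',m')$ be allowed at the same radius, with radial
momenta of magnitudes $P>0$ and $P'>0$. Suppose that
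\begin{equation}
z'=z-ck,\qquad c>0,\qquad m'\geq m,  \label{step}
\end{equation}
where $k$ is $k_{+}$ or $k_{-}$ at this radius. Subtracting $ck$ leaves one
factor of the product in (\ref{shell}) unchanged and lowers the other by $2hc$.
The unchanged factor is positive because $P>0$. Hence $P'<P$, and the numbers
\begin{equation}
s_{\pm }=\frac{1}{2}\left( 1\pm \frac{P'}{P}\right)  \label{s}
\end{equation}
are positive, with sum 1.

Take a particle in the state $s_{+}(z,m)$ moving to the right and a particle in
the state $s_{-}(z,m)$ moving to the left. Their total $(E,L)$ is $z$, and their
total radial momentum is $P'$. Therefore, their collision can produce a particle
$(z',m')$ and the photon $ck$. For $m=m'=0$ this is elastic scattering of two
photons.

\subsection{Two radii}

Let $(z,m)$ be a bound orbit, and let $\rho _{1}$, $\rho _{2}$ lie strictly
between its turning points. Put
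\begin{equation}
w_{1}=\Omega _{-}(\rho _{1}),\quad w_{2}=\Omega _{+}(\rho _{2}),\quad
k_{1}=(-w_{1},-1),\quad k_{2}=(w_{2},1).
\end{equation}
If $w_{1}\neq w_{2}$, we can expand
\begin{equation}
z=y_{1}k_{1}+y_{2}k_{2},\qquad
y_{1}=\frac{E-w_{2}L}{w_{2}-w_{1}},\qquad
y_{2}=\frac{E-w_{1}L}{w_{2}-w_{1}}.  \label{y}
\end{equation}
Both numerators are positive by (\ref{shell}) and (\ref{fwd}), since $P\neq 0$
at both radii. Choose a number $\lambda$ close to 1, with $\lambda >1$ if
$w_{1}>w_{2}$ and $\lambda <1$ if $w_{1}<w_{2}$. The second case will be used
only for $m=0$. In either case
\begin{equation}
c_{i}=(1-\lambda )y_{i}>0,\qquad z-c_{1}k_{1}-c_{2}k_{2}=\lambda z .
\end{equation}
For $\lambda$ close enough to 1, the state $(z-c_{1}k_{1},m)$ is also bound,
with $\rho _{1}$ and $\rho _{2}$ between its turning points. Thus both steps of
the cycle
\begin{equation}
(z,m)\ \overset{\rho _{1}}{\longrightarrow }\ (z-c_{1}k_{1},m)\
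\overset{\rho _{2}}{\longrightarrow }\ (\lambda z,\lambda m)  \label{cyc}
\end{equation}
satisfy (\ref{step}). The final state has the same orbit as the initial one.
The cycle amplifies the momentum when
\begin{equation}
\Omega _{-}(\rho _{1})>\Omega _{+}(\rho _{2}).  \label{amp}
\end{equation}
The gain has a simple origin. The photons $k_{1}$ and $k_{2}$ carry opposite
angular momenta, and their total energy $w_{2}-w_{1}$ is negative.

\subsection{Synchronization}

Each step needs two particles at the same event. Suppose that some arrangement
of earlier collisions delivers a bound particle in the state required for the
next step. Take two copies of the whole arrangement, and scale them by the
numbers $s_{+}$ and $s_{-}$ of Eq.~(\ref{s}). In the first copy select a passage
of the delivered particle through the collision radius to the right. In the
second copy select a passage to the left. The copies are independent, so we can
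shift one of them in $t$ and $\phi$ until these two events coincide. Since
$s_{+}+s_{-}=1$, the total input does not change.

By induction, $n$ cycles are realized by a finite tree of collisions. It has
$4^{n}$ inputs $s_{j}(z,m)$, with $s_{j}>0$ and $\sum_{j}s_{j}=1$, and it
delivers one particle $\lambda ^{n}(z,m)$. The photons emitted at $\rho _{i}$
have the total $(E,L)$ equal to
\begin{equation}
(1+\lambda +\dots +\lambda ^{n-1})c_{i}k_{i}=(1-\lambda ^{n})y_{i}k_{i}.
\label{waste}
\end{equation}

\subsection{Output of collision}

To bring the energy to infinity, we double the tree once more with
$s_{\pm }=1/2$ and collide the two delivered particles head-on at $\rho _{1}$.
Let $P_{1}$, $X_{1}$ be the values for the state $(z,m)$ at this radius, and let
$N_{1}=N(\rho _{1})$. The total radial momentum vanishes, so
\begin{equation}
E_{c.m.}=\lambda ^{n}\sqrt{m^{2}+P_{1}^{2}/N_{1}^{2}}.  \label{outcm}
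\end{equation}
Let one product be a photon with $(E,L,P)=(\mathcal{E},0,\mathcal{E})$, where
\begin{equation}
\mathcal{E}=\lambda ^{n}\,\frac{P_{1}^{2}+N_{1}^{2}m^{2}}{2X_{1}}.  \label{out}
\end{equation}
Substitution in (\ref{shell}) shows that the remaining momentum is null. It is
future-directed because $\mathcal{E}\leq \lambda ^{n}X_{1}/2$. So the reaction
is allowed. A photon with $L=0$ has $P^{2}=E^{2}$ everywhere. It meets no
turning point and reaches the right infinity with the energy (\ref{out}).

\section{Scenario 1: one particle comes from infinity \label{one}}

Here we assume that
\begin{equation}
N\leq 1 .  \label{N1}
\end{equation}
This holds if the lapse grows monotonically away from the throat, and it also
holds for the Teo wormhole. No symmetry between the two sides is needed.

\medskip\noindent\textbf{Statement 1.} \emph{Let (\ref{N1}) hold and let
$\Omega _{-}>0$ somewhere. Send one particle with mass $m>0$, energy $E_{0}>m$
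and $L=0$ from the right infinity. There are constants $A,B>0$, depending only
on the metric and $E_{0}/m$, with the following property. For every integer
$j\geq 0$, this particle can start a cascade of at most $B(j+1)$ two-body decays
and $2\to 2$ collisions that sends to the right infinity a photon with
$E\geq 2^{j}AE_{0}$. The last collision has $E_{c.m.}\geq 2^{j}AE_{0}$.}
\medskip

The proof has three parts.

\subsection{Choice of the orbit}

Take $\rho _{1}$ in the ergoregion. Since $\Omega _{+}\to 0$ at infinity,
(\ref{amp}) holds for a sufficiently remote $\rho _{2}$. Let $I$ be a compact
interval containing both radii. A particle of unit mass with $L=-l<0$ can move
where $E\geq \Phi$, with
\begin{equation}
\Phi =-\omega l+N\sqrt{1+l^{2}/R^{2}}\leq 1-\omega l+\frac{l^{2}}{2R^{2}}.
\end{equation}
For small $l$ we have $\max_{I}\Phi <1$, whereas $\Phi \to 1$ at both ends. By
Sard's theorem, we can choose $E$ between $\max_{I}\Phi$ and 1 that is not a
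critical value of $\Phi$. The resulting orbit $\mathcal{O}$ is bound, and $I$
lies between its turning points. Hence it supports the cycle (\ref{cyc}) with
some $\lambda >1$.

\subsection{Delivery of fragments}

The tree has many inputs, and we must make all of them from one particle. We
use two types of decay. The first is separation into comoving fragments whose
masses add up to the original one. The second is emission of a photon, as in a
photon rocket. For four-velocities $u\neq u'$ with $-u\cdot u'=\cosh \chi$,
$\chi >0$, the vector $u-e^{-\chi }u'$ is null and future-directed. So one
emission changes $u$ into any prescribed $u'$ and multiplies the mass by
$e^{-\chi }$.

We claim that there are constants $T_{0}$, $n_{0}$ and $\kappa >0$ for which the
following is true. Let a particle of mass $\mu$ on $\mathcal{O}$ pass the event
$(t_{0},\rho _{1},\phi _{0})$ with $P>0$. Then, for any $t\geq t_{0}+T_{0}$ and
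any $\phi$, at most $n_{0}$ decays bring to the event $(t,\rho _{1},\phi )$ a
particle of mass $\kappa \mu$, again on $\mathcal{O}$ with $P>0$.

Put $T_{0}=2\pi /h(\rho _{1})$, and let $T$ be the radial period of
$\mathcal{O}$. The particle first waits on $\mathcal{O}$ for a whole number of
periods, until the remaining time lies in $[T_{0},T_{0}+T]$. Up to a shift, the
possible targets now form the compact set $[T_{0},T_{0}+T]\times S^{1}$.

Every target is reached by a curve $\rho =\rho _{1}$ with constant $d\phi /dt$
and $|d\phi /dt-\omega |\leq \pi /T_{0}=h/2$. This curve is timelike. Dividing it
into pieces that lie in convex normal neighborhoods, we replace it by a broken
timelike geodesic with the same ends. The particle follows this path by
emitting a photon at each break and at both ends.

By moving only the end of the last piece, we reach all nearby targets. The
number of pieces stays the same, and the sum of the rapidities $\chi$ varies
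continuously. Finitely many such neighborhoods cover the compact set. Therefore,
the number of emissions is uniformly bounded, and the sum of the rapidities is
bounded by some $\chi _{0}$. We put $\kappa =e^{-\chi _{0}}$ and drop any excess
mass as a comoving fragment. This proves the claim.

\subsection{Unbounded $E$ and $E_{c.m.}$}

The constant $\kappa$ does not depend on the target, so it is the same for all
trees. Fix $n$ such that
\begin{equation}
\kappa \lambda ^{n}\geq 2 .
\end{equation}
Trace each input of the $n$-cycle tree back along $\mathcal{O}$ to an earlier
passage through $\rho _{1}$ with $P>0$. These passages are our $4^{n}$ targets.

Let a particle of mass $\mu$ move on $\mathcal{O}$, and split it into comoving
fragments of masses $s_{j}\mu$. Shift the tree far enough into the future, and
deliver each fragment to its target. All inputs arrive with the same factor
$\kappa$, so the tree returns a particle of mass
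$\kappa \lambda ^{n}\mu \geq 2\mu$ on $\mathcal{O}$. The number of reactions in
this block is bounded by a constant of the metric.

The incoming particle has $P^{2}=E_{0}^{2}-N^{2}m^{2}>0$ everywhere. It reaches
$\rho _{1}$, where one photon emission places it on $\mathcal{O}$. We then apply
the block $j$ times. Finally, we split the particle in halves and deliver them
to the output collision of Sec.~\ref{cycle}. By (\ref{outcm}) and (\ref{out}),
both $E_{c.m.}$ and the escaping energy are at least a fixed multiple of
$2^{j}E_{0}$. Statement 1 follows.

\section{Number of reactions and role of the ergoregion \label{number}}

The next statement shows that neither the growth law nor the requirement of an
ergoregion can be improved. It does not use (\ref{N1}).

\medskip\noindent\textbf{Statement 2.} \emph{There is a constant $C$, depending
only on the metric, such that in any cascade with $n$ reactions $E_{out}$ and
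all $E_{c.m.}$ are at most $C^{n+1}E_{in}$. If $\Omega _{-}\leq 0$ everywhere,
then $E_{out}\leq E_{in}$.}
\medskip

Choose a compact interval $I$ outside which $\omega \leq h/2$. By (\ref{fwd}),
$X/2\leq E\leq 3X/2$ outside $I$ and on its boundary. Hence the values of $X$ at
two such points of one geodesic differ at most by a factor 3. At two points of
$I$ they differ at most by the factor $1+\max_{I}\omega /\min_{I}h$, again by
(\ref{fwd}). A geodesic that goes from $I$ to the outside, or back, crosses the
boundary. So along any geodesic $X$ changes at most by the factor
\begin{equation}
C_{0}=3\left( 1+\frac{\max_{I}\omega }{\min_{I}h}\right) .
\end{equation}

Assign to each particle the value of $X$ at its birth; for an incoming particle
this is $E$. These numbers are positive, and $X$ is conserved in reactions. So
one reaction multiplies their sum at most by $C_{0}$. It follows that
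$E_{out}\leq C_{0}^{n+1}E_{in}$ and, by (\ref{ecm}), that
$E_{c.m.}\leq C_{0}^{n}E_{in}/\inf N$. This proves the first assertion.

If $\Omega _{-}\leq 0$ everywhere, (\ref{fwd}) gives $E\geq 0$ for every
particle. Conservation of energy then gives the second assertion.

Thus, under (\ref{N1}), the SPP exists if and only if the equatorial plane
meets the ergoregion. The least number of reactions needed for a large gain
lies between two constant multiples of $\ln (E_{out}/E_{in})$.

This argument also explains why earlier scenarios needed a limit of metrics.
They contain one or two reactions, so they are bounded in any fixed metric.
Repetition at a single radius does not help either. The sum of $X$ at that
radius is then conserved throughout, and $E_{out}\leq C_{0}^{2}E_{in}$ for any
$n$. For a static wormhole all energies are positive and
$E_{c.m.}\leq E_{in}/\inf N$, so there a small lapse is unavoidable.

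\section{Scenario 2: elastic collisions of massless particles \label{two}}

Scenario 1 stores the extracted energy in rest mass. We now forbid this and let
all particles be massless. Condition (\ref{N1}) is dropped. Instead, we consider
a symmetric wormhole, so that $N$, $R$, $\omega$ are even in $\rho$, and we make
the following assumptions for $\rho >0$ (a prime denotes $d/d\rho$):

\begin{enumerate}
\item[(i)] $\omega '<0$ and $\int^{\infty }|\omega '|h^{-1}d\rho <\infty$.

\item[(ii)] There is one counter-rotating light ring $\rho _{\ast }$, with
$\Omega _{-}'<0$ for $\rho <\rho _{\ast }$ and $\Omega _{-}'>0$ for
$\rho >\rho _{\ast }$.

\item[(iii)] $\Omega _{+}$ has no local minimum.
\end{enumerate}

The integral in (i) converges for the usual falloff
$\omega '=O(\rho ^{-4})$, $R\sim \rho$. We denote
\begin{equation}
\Omega _{0}=\Omega _{-}(0),\qquad \Omega _{\ast }=\Omega _{+}(\rho _{\ast }),
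\qquad w_{\ast }=\Omega _{-}(\rho _{\ast })<0,
\end{equation}
and suppose that there is an ergoregion, $\Omega _{0}>0$. By (ii), it lies in
$|\rho |<\rho _{\ast }$. Also,
\begin{equation}
\Omega _{+}'=2\omega '-\Omega _{-}'<0\qquad \text{for }\rho \geq \rho _{\ast }.
\label{mono}
\end{equation}

Let $\eta$ be the supremum of $E_{out}/E_{in}$ over all massless cascades. Any
number of particles may take part in a reaction, and both mouths may be used.

\medskip\noindent\textbf{Statement 3.} \emph{The efficiency $\eta$ is infinite
if and only if $\Omega _{0}\geq \Omega _{\ast }$. If
$\Omega _{0}>\Omega _{\ast }$, both $E_{c.m.}$ and the energy of a single
escaping photon are unbounded at fixed $E_{in}$. If
$\Omega _{0}<\Omega _{\ast }$, then}
\begin{equation}
1+\frac{2h(\rho _{\ast })}{|w_{\ast }|}\,
\frac{\Omega _{0}}{\Omega _{\ast }-\Omega _{0}}
\ \leq \ \eta \ \leq \
1+\frac{2\Omega e^{J}}{h(\rho _{c})}\,\frac{\Omega _{0}}{\Omega -\Omega _{0}}.
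\label{bounds}
\end{equation}
\emph{Here $\Omega =\min \{\Omega _{+}(0),\Omega _{\ast }\}$, the radius
$\rho _{c}\geq \rho _{\ast }$ is defined by $\Omega _{+}(\rho _{c})=\Omega$, and}
\begin{equation}
J=\int_{\rho _{c}}^{\infty }
\frac{|h'|-\sqrt{h^{\prime 2}-\omega ^{\prime 2}}}{h}\,d\rho <\infty .
\label{J}
\end{equation}
\emph{All the lower bounds need only elastic $2\to 2$ collisions of photons
sent from the right, with the output collected on the right.}
\medskip

We prove the lower bounds here and the upper bound in Sec.~\ref{upper}.

\subsection{Bound photons and their preparation}

For a photon with $z=(-w,-1)$, Eq.~(\ref{shell}) reads
\begin{equation}
P^{2}=(\Omega _{+}-w)(\Omega _{-}-w).
\end{equation}
Take $\rho _{1}=0$, any $0<\rho _{2}<\rho _{\ast }$, and
$w_{\ast }<w<\Omega _{-}(\rho _{2})$. By (ii), the orbit around the throat is
bound, and both radii lie between its turning points. So Sec.~\ref{cycle}
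applies with $m=0$ and $w_{1}=\Omega _{0}$.

To prepare such a photon, we send two photons from the right. The first has
$(E,L)=(-\bar{w},-1)$ with $\bar{w}<w_{\ast }$, and the second has
$(E,L)=(\delta ,0)$ with $\delta >0$. Neither has a turning point, and we time
them to meet at the throat. Let $p$, $q$ be their momenta there, and let $v$ be
the momentum of the state $z$ with $P<0$. Put
\begin{equation}
\tau =\frac{p\cdot q}{(p+q)\cdot v}>0 .  \label{tau}
\end{equation}
The vector $p+q-\tau v$ is null. It is future-directed, because its product
with $p+q$ equals $(p+q)^{2}/2<0$. So elastic scattering can produce the bound
photon $\tau z$. We attach a scaled copy of this collision to every input of the
tree. The total cost is
\begin{equation}
E_{in}=\frac{|\bar{w}|+\delta }{\tau },  \label{cost}
\end{equation}
independently of the number of cycles.

\subsection{Above the threshold}

If $\Omega _{0}>\Omega _{\ast }$, then (\ref{amp}) holds for $\rho _{2}$ close to
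$\rho _{\ast }$, and $\lambda >1$. The energies (\ref{outcm}) and (\ref{out})
grow as $\lambda ^{n}$ at the fixed cost (\ref{cost}). The cascade uses
$4^{n+1}$ incoming photons.

The gain is then also unbounded for elastic collisions of identical particles
of any given mass $m$, provided the incoming energies are high enough. Indeed,
fix a massless tree, keep the incoming $E$ and $L$, and give the particles a
small mass. Every collision has $E_{c.m.}>0$, so its elastic outcome can be
chosen continuously in the mass. The retained particles stay bound and still
cross the collision radii in both directions. The incoming and extracted
particles have $P^{2}$ bounded away from zero along their whole paths, and this
also persists. Synchronization is restored by shifts as before. Finally, we
scale all momenta until the mass equals $m$.

\subsection{At and below the threshold}

Let $\Omega _{0}\leq \Omega _{\ast }$, and take $\rho _{2}$ so close to
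$\rho _{\ast }$ that $\Omega _{+}'<0$ for all $\rho \geq \rho _{2}$. This is
possible by (\ref{mono}). Then $w_{2}>\Omega _{0}$ and $\lambda <1$.

Now we collect the photons emitted at $\rho _{2}$. They have
$P^{2}=L^{2}(w_{2}-\Omega _{+})(w_{2}-\Omega _{-})$, which has a simple zero at
$\rho _{2}$ and is positive beyond it. So they all escape to the right. By
(\ref{y}) and (\ref{waste}), their total energy tends to $w_{2}y_{2}$ as
$n\to \infty$. Hence
\begin{equation}
\eta \geq \frac{\tau }{|\bar{w}|+\delta }\,
\frac{w_{2}(\Omega _{0}-w)}{w_{2}-\Omega _{0}}.
\end{equation}

At fixed $\delta$, let $\rho _{2}\to \rho _{\ast }$ and
$w,\bar{w}\to w_{\ast }$. Then $p$ and $v$ tend to the same null vector, which is
not parallel to $q$. Eq.~(\ref{tau}) gives $\tau \to 1$. For
$\Omega _{0}=\Omega _{\ast }$ the bound diverges. For
$\Omega _{0}<\Omega _{\ast }$ we let $\delta \to 0$ and obtain
\begin{equation}
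\eta \geq \frac{\Omega _{\ast }(\Omega _{0}+|w_{\ast }|)}
{|w_{\ast }|(\Omega _{\ast }-\Omega _{0})}.
\end{equation}
Since $\Omega _{\ast }+|w_{\ast }|=2h(\rho _{\ast })$, this is the left inequality
in (\ref{bounds}).

\section{Upper bound on the efficiency \label{upper}}

Let $\Omega _{0}<\Omega _{\ast }$. We construct a quantity $W\geq 0$ that is
linear in the momentum at each point and does not increase along null
geodesics. Its sum over all particles then cannot increase in a cascade. This
strategy, including the use of a radial weight, is the one applied to the Kerr
metric in \cite{cws}; see also the vector field method for collisionless matter
\cite{abj}. Our $W$ is different, because it must accommodate bound photons
with negative energy.

\subsection{Inner region}

We have $\Omega >\Omega _{0}$, since both $\Omega _{+}(0)$ and $\Omega _{\ast }$
exceed $\Omega _{0}$. By (iii) and (\ref{mono}), $\Omega _{+}\geq \Omega$ for
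$|\rho |\leq \rho _{c}$. So $\partial _{t}+\Omega \partial _{\phi }$ is causal in
this region, and we put
\begin{equation}
W=E-\Omega L\geq 0,\qquad |\rho |\leq \rho _{c}.
\end{equation}
It is constant along geodesics.

\subsection{Outer region}

Consider $\rho >\rho _{c}$. The region $\rho <-\rho _{c}$ is obtained by the
reflection $\rho \to -\rho$, $P\to -P$. Introduce the positive functions
\begin{equation}
U=\sqrt{\Omega -\Omega _{-}},\qquad V=\sqrt{\Omega -\Omega _{+}},\qquad
f_{\pm }=\mp \Omega _{\pm }' .
\end{equation}
They obey $U^{2}-V^{2}=2h$, $f_{+}+f_{-}=-2h'$ and
$f_{+}f_{-}=h^{\prime 2}-\omega ^{\prime 2}$. By (\ref{shell}), a null momentum can
be written as
\begin{equation}
E-\Omega _{+}L=\alpha ^{2},\qquad E-\Omega _{-}L=\beta ^{2},\qquad
P=\alpha \beta ,
\end{equation}
and then $2hL=\beta ^{2}-\alpha ^{2}$. We define
\begin{equation}
W=\frac{FZ^{2}}{2h},\qquad Z=U\alpha -V\beta ,\qquad
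F=\exp \left( -\int_{\rho _{c}}^{\rho }\frac{\sqrt{f_{+}f_{-}}}{h}\,d\rho \right) .
\label{W}
\end{equation}
Clearly, $W\geq 0$. It is linear in $\alpha ^{2}$, $\beta ^{2}$, $\alpha \beta$,
hence in $E$, $L$, $P$. At $\rho _{c}$ we have $V=0$, $U^{2}=2h$ and $F=1$, so
$W=\alpha ^{2}=E-\Omega L$. Thus $W$ is continuous.

Parametrize a null geodesic towards the future so that $\dot{\rho}=P$. For a
given $L$, one of $\alpha$, $\beta$ never vanishes, and we take it positive. The
other equals $P$ divided by it, so both are smooth, also at turning points.
Differentiating their squares, we find
\begin{equation}
\dot{\alpha}=\tfrac{1}{2}f_{+}L\beta ,\qquad
\dot{\beta}=-\tfrac{1}{2}f_{-}L\alpha .
\end{equation}
With $U'=-f_{-}/2U$ and $V'=f_{+}/2V$, this gives
\begin{equation}
\dot{Z}=\frac{1}{2}(LUV-\alpha \beta )
\left( \frac{f_{-}\alpha }{U}+\frac{f_{+}\beta }{V}\right) .
\end{equation}
The first bracket factorizes:
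\begin{equation}
2h(LUV-\alpha \beta )=UV(\beta ^{2}-\alpha ^{2})-(U^{2}-V^{2})\alpha \beta
=-Z(V\alpha +U\beta ).
\end{equation}
Therefore,
\begin{equation}
\dot{Z}=-\frac{Z}{4h}\left[ \frac{f_{-}V}{U}\alpha ^{2}
+(f_{+}+f_{-})\alpha \beta +\frac{f_{+}U}{V}\beta ^{2}\right] .
\end{equation}
In $\dot{W}$, the derivative of $1/h$ cancels the middle term, and the
derivative of $F$ completes the square:
\begin{equation}
\dot{W}=-\frac{W}{2h}\left( \sqrt{\frac{f_{-}V}{U}}\,\alpha
+\sqrt{\frac{f_{+}U}{V}}\,\beta \right) ^{2}\leq 0 .
\end{equation}
By continuity at $|\rho |=\rho _{c}$, the quantity $W$ does not increase along
any null geodesic.

\subsection{Energy balance}

The integrand of (\ref{J}) lies between 0 and $|\omega '|/h$, so $J$ is finite
by (i). It follows from (\ref{W}) that $F/h\to e^{J}/h(\rho _{c})$ at infinity.
For an incoming photon, $\alpha ^{2},\beta ^{2}\to E$, $\alpha \beta \to -E$ and
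$U,V\to \sqrt{\Omega }$, so that $Z^{2}\to 4\Omega E$. Hence, at every stage of a
cascade,
\begin{equation}
\sum W\leq \frac{2\Omega e^{J}}{h(\rho _{c})}\,E_{in}.  \label{sumW}
\end{equation}

A photon with $E<0$ lies in the ergoregion. By (\ref{fwd}), it has $L<0$ and
$|E|\leq \Omega _{0}|L|$. For such a photon,
\begin{equation}
W=\Omega |L|-|E|\geq \frac{\Omega -\Omega _{0}}{\Omega _{0}}\,|E| .
\end{equation}
Conservation of energy now yields
\begin{equation}
E_{out}\leq E_{in}+\sum_{E<0}|E|
\leq E_{in}+\frac{\Omega _{0}}{\Omega -\Omega _{0}}\sum W ,
\end{equation}
where the sums run over the final particles. Together with (\ref{sumW}), this is
the right inequality in (\ref{bounds}). The proof of Statement 3 is complete.

\section{Example: Teo wormhole \label{teosec}}

In the equatorial plane of the metric \cite{teo} used in \cite{tb1,tb2},
\begin{equation}
N=1,\qquad R=r\geq b,\qquad \omega =\frac{2a}{r^{3}},\qquad
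d\rho ^{2}=\frac{dr^{2}}{1-b/r}.
\end{equation}
The ergoregion exists for $a/b^{2}>1/2$. By Statement 1, the SPP is possible for
every such value. For comparison, the single collision of particles with $L=0$
considered in \cite{tb2} has an efficiency of at most $1/2+a/b^{2}$.

For scenario 2 we have $\Omega _{\pm }=2a/r^{3}\pm 1/r$, and (i)--(iii) hold with
$r_{\ast }=\sqrt{6a}$. Thus
\begin{equation}
\Omega _{\ast }=\frac{4}{3r_{\ast }},\qquad w_{\ast }=-\frac{2}{3r_{\ast }},\qquad
x\equiv \frac{\Omega _{0}}{\Omega _{\ast }}=\frac{\zeta ^{3}-3\zeta }{4},\qquad
\zeta =\frac{\sqrt{6a}}{b}.
\end{equation}
Solving $x=1$, we find that the efficiency of massless cascades is unbounded if
and only if
\begin{equation}
\frac{a}{b^{2}}\geq \frac{1}{6}\left[ (2+\sqrt{3})^{1/3}+(2-\sqrt{3})^{1/3}\right] ^{2}
\approx 0.8036 .
\end{equation}

Below this value, $\Omega =\Omega _{\ast }$ and $\rho _{c}=\rho _{\ast }$, because
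$\Omega _{+}$ decreases with $r$. The substitution $\xi =6a/r^{2}$ gives
\begin{equation}
J=\int_{0}^{1}\frac{1-\sqrt{1-\xi ^{2}}}{2\xi }\,d\xi =\frac{1-\ln 2}{2},
\end{equation}
and (\ref{bounds}) becomes
\begin{equation}
3\,\frac{x}{1-x}\ \leq \ \eta -1\ \leq \
\frac{8}{3}\sqrt{\frac{e}{2}}\;\frac{x}{1-x},\qquad 0<x<1 .
\end{equation}
The coefficient on the right is approximately $3.109$. So the best net gain of
all equatorial massless cascades is determined to within $4\%$ over the whole
range between the two thresholds. For instance, $a/b^{2}=2/3$ gives
$4\leq \eta \leq 4.11$.

\section{Conclusions \label{concl}}

The SPP near a wormhole requires neither a small lapse nor a large curvature.
It is enough to have a bound orbit that connects two radii with
$\Omega _{-}(\rho _{1})>\Omega _{+}(\rho _{2})$. Collisions at these radii then
multiply the momentum of a bound particle by the same factor in every cycle.

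Under the condition $N\leq 1$, massive bound orbits reach arbitrarily far from
the throat. Therefore, any ergoregion suffices. One incoming particle gives an
unbounded output on the same side, and the output grows exponentially with the
number of reactions, which is the fastest possible law.

Photons bound around the throat cannot go beyond the counter-rotating light
ring. For the symmetric wormholes of Sec.~\ref{two}, this leads to the exact
threshold $\Omega _{-}(0)=\Omega _{+}(\rho _{\ast })$, at which the efficiency
diverges. Below it, no number of equatorial photon collisions gives an
unbounded gain, although negative energies are allowed. This differs from the
behavior of waves, for which the ergoregion instability has no such threshold
\cite{fri,mos}.

Our cascades need exact aiming, and scenario 1 needs composite particles of
growing mass. Any prescribed gain is compatible with the test particle
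approximation, because all momenta can be scaled down together. At a given
$E_{in}$, backreaction will eventually limit the growth, and we have not
included it. It also remains open whether nonequatorial orbits lower the
threshold of scenario 2, and whether a fixed number of particles can realize
the SPP by elastic collisions alone.

\end{document}
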